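\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\OO}{\mathcal O}
\newcommand{\p}{\mathfrak p}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmDS}{Dupont--Sah Theorem}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Denominators of Chern-Simons invariants]{Denominators of Chern-Simons
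Invariants of Hyperbolic 3-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

This paper determines the denominators in the rationality theorem of
Neumann and Yang \cite{NY}. We bound the order of the Chern-Simons
invariant by an explicit integer attached to the invariant trace field,
and we show that every value the bound allows is attained.

Hyperbolic 3-manifolds will be oriented, complete and of finite volume.
The non-compact ones are called {\em cusped}. The {\em invariant trace
field} $k(M)\subset\C$ of $M$ is generated by the squares of the traces
of the holonomy. A number field $k\subset\C$ is {\em CM-embedded} if it
is an imaginary quadratic extension of a totally real field. As in
\cite{NY}, the Chern-Simons invariant $CS(M)$ lies in $\R/\pi^2\Z$.

Neumann and Yang proved that $CS(M)$ has finite order if $k(M)$ is
CM-embedded. Their argument takes place in the rational Bloch group and
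gives no information about the order. For a number field $k\subset\C$ put
$$w(k)=2\prod_{\ell\text{ prime}}\ell^{\nu_\ell},\qquad
\nu_\ell=\max\{\nu:\cos(2\pi/\ell^\nu)\in k\}.$$
This is the order of the torsion subgroup of $K_3^{\rm ind}(k)$. It is
always a multiple of $24$. Our main result is the following.

\begin{thmA}
{\rm(a)} If $k=k(M)$ is CM-embedded, then $w(k)\,CS(M)=0$.

{\rm(b)} Let $w$ be any positive multiple of $24$, and put
$s=2\cos(4\pi/w)$. The fields $k=\Q(s,\sqrt{-1-s})$ and
$k'=\Q(s,\sqrt{-2-s})$ are CM-embedded, with $w(k)=w(k')=w$. Every
multiple of $\pi^2/w$ is the Chern-Simons invariant of a closed
hyperbolic 3-manifold with invariant trace field $k$, and of a cusped one
with invariant trace field $k'$.
\end{thmA}

Thus the manifolds whose invariant trace field is CM-embedded with a
given $w$ have as Chern-Simons invariants exactly the multiples of
$\pi^2/w$. For an individual field the bound can sometimes be halved. Put
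$\alpha(k)=2+2\cos(2\pi/2^{\nu_2})$.

\begin{thmB}
{\rm(a)} If $k=k(M)$ is CM-embedded and $\alpha(k)$ is not a norm from
$k$ to $k\cap\R$, then $\frac12w(k)\,CS(M)=0$.

{\rm(b)} If $k$ is imaginary quadratic, every multiple of $\pi^2/12$ is
the Chern-Simons invariant of a hyperbolic 3-manifold with invariant
trace field $k$. No other value occurs if the discriminant of $k$ has a
prime factor congruent to $\pm3$ modulo $8$.
\end{thmB}

The last condition holds for a set of discriminants of density one, so
the set of values is determined for almost all imaginary quadratic
fields.

The upper bounds will be deduced from a result that holds for every
invariant trace field. Write $\Gal_k=\Gal(\Qb/k)$.

\begin{thmC}
A hyperbolic 3-manifold $M$ with invariant trace field $k$ has a class
$\xi\in H_3(SL_2(\Qb))$ which lifts its Bloch invariant, whose regulator
is $i(\vol(M)+iCS(M))$ modulo $\pi^2$, and for which $2\xi$ is fixed by
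$\Gal_k$.
\end{thmC}

The closest earlier work is that of Zickert \cite{Z2}. He proved Theorem
C for closed manifolds, and for cusped manifolds he obtained it with $8$
in place of $2$. Theorem A(a) for closed manifolds is a short deduction
from his result, and for cusped manifolds the same deduction gives
$4w(k)$. The new points here are the correct constant in the cusped case,
Theorem A(b), and Theorem B. (Reznikov \cite{Rez} had earlier bounded the
denominator for certain compact arithmetic manifolds in terms of the order
of a universal Chern class. Meyerhoff and Ruberman \cite{MR1,MR2} showed
how to change the invariant by rational amounts by cutting and pasting,
and we use their idea for Theorem B(b).)

We do not prove that any Chern-Simons invariant is irrational, so the
conjecture of \cite{NY} remains open. Nor do we find the set of values
for every individual CM-embedded field. That would require deciding
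which of these fields are invariant trace fields at all, which is an open
problem \cite{N2}.

\section{Hyperbolic 3-manifolds and the homology of $SL_2$}

All groups are given the discrete topology. Put $G=PSL_2(\C)$, and let
$\delta$ denote complex conjugation. The regulator, or
Cheeger-Chern-Simons class, gives compatible homomorphisms
$$\hat c:H_3(SL_2(\C))\to\C/4\pi^2\Z,\qquad \hat c:H_3(G)\to\C/\pi^2\Z,$$
which commute with $\delta$ (see \cite{N1,GZ}).

We first fix a way of treating cusps. For $\omega\in\mathbb P^1(\C)$ let
$B_\omega\subset G$ consist of the maps that fix $\omega$ and whose
derivative there is a power of $4$. Then $B_\omega\cong\C\rtimes\Z$, and
the generator of $\Z$ acts on $H_j(\C)=\wedge^j_\Q\C$ by $4^j$ for
$j\ge1$. The Wang sequence gives $H_*(B_\omega)=H_*(\Z)$.

Let $(X,\partial X)$ be a pair of complexes. Suppose that a homomorphism
$\pi_1X\to G$ takes the group of each component of $\partial X$ to a
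non-trivial parabolic group, with fixed point $\omega$ say. Attach a
$K(B_\omega,1)$ to that component by a mapping cylinder. The homomorphism
extends to the enlarged space, whose third homology is
$H_3(X,\partial X)$. We obtain
$$\Phi:H_3(X,\partial X)\to H_3(G).$$
No choices are involved, so $\Phi$ is natural for maps of pairs and
commutes with $\delta$. With coefficients in $\Z[\frac12]$ we may also
allow derivatives $\pm4^m$, and the boundary groups may then contain
half-turns fixing $\omega$.

We regard a cusped manifold as a compact manifold with torus boundary, and
write $[M]\in H_3(M,\partial M)$ for the fundamental class.

\begin{proposition}\label{cs}
$\hat c\,\Phi[M]=i(\vol(M)+iCS(M))$ in $\C/\pi^2\Z$.
\end{proposition}

\begin{proof}
For closed $M$ this is the standard formula \cite{N1}. For cusped $M$ let
$U\subset G$ be the group of translations. A choice of conjugations of
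the cusp groups into $U$ sends $[M]$ to $H_3(G,U)$. Zickert \cite{Z1}
constructs a left inverse $\Psi$ of $H_3(G)\to H_3(G,U)$. He shows that
$\Psi[M]$ does not depend on the choice, and that it satisfies the stated
formula.

Now $\Phi$ is another left inverse whose value on $[M]$ does not depend
on the choice. The difference $\Psi-\Phi$ factors through the boundary
map to $H_2(U)=\wedge^2_\Q\C$. Composing all the conjugations with
$z\mapsto2z$ or $z\mapsto 3z$ multiplies the boundary by $4$ or $9$. So
$\Psi[M]-\Phi[M]$ is killed by both $3$ and $8$, and is zero.
\end{proof}

We now lift $\Phi[M]$ to $SL_2$. Let $k=k(M)$. The holonomy can be
conjugated to have algebraic entries, and in the cusped case to lie in
$PGL_2(k)$ \cite{MRbook}. Choose a lift $\rho:\pi_1M\to SL_2(\Qb)$. If
$M$ is closed, put $Y=M$ and $z=[M]$.

If $M$ is cusped, the group of a cusp $\omega$ is taken by $\rho$ into
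the group $\widetilde B_\omega$ of matrices in $SL_2(k)$ that fix
$\omega$ and have eigenvalues in $\pm2^\Z$. Let $Y$ be obtained from $M$
by attaching a $K(\widetilde B_\omega,1)$ to each cusp torus, and extend
$\rho$ to $\pi_1Y$. As above, the eigenvalue map
$\widetilde B_\omega\to\{\pm1\}\times\Z$ is a homology isomorphism. It
takes the cusp group into $\{\pm1\}$, and $H_2(\{\pm1\})=0$. Hence each
cusp torus is null-homologous in $\widetilde B_\omega$, and $[M]$ lifts
to a class $z\in H_3(Y)$.

In either case we fix these choices and put
$$\xi=\rho_*z,\qquad \tau=\xi+\delta\xi .$$
The image of $\xi$ in $H_3(G)$ is $\Phi[M]$, and its image in the Bloch
group is the invariant $\beta(M)$ of \cite{NY2}. By Proposition \ref{cs},
\begin{equation}\label{reg}
\hat c(\tau)=2\Re\hat c(\xi)\ \text{ in }\R/4\pi^2\Z,\qquad
CS(M)=-\Re\hat c(\xi)\ \text{ in }\R/\pi^2\Z .
\end{equation}

\section{The theorem of Dupont and Sah}

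Let $\mu$ be the group of roots of unity, embedded diagonally in
$SL_2(\Qb)$. The following statement combines results of Dupont and Sah
\cite{DS} and Suslin \cite{S}. For the assertion about $\hat c$ see
\cite{GZ}.

\begin{thmDS}
There is a Galois equivariant exact sequence
$$0\to H_3(\mu)\to H_3(SL_2(\Qb))\to\B(\Qb)\to0,$$
and the Bloch group $\B(\Qb)$ is a $\Q$-vector space. The regulator maps
$T=H_3(\mu)\cong\Q/\Z$ injectively to $\R/4\pi^2\Z$.\qed
\end{thmDS}

The map $H_3(\mu)\to H_3(\mu/\pm1)$ is onto with kernel of order $4$.
Consequently $\hat c$ is injective on $H_3(C)$ for every finite cyclic
subgroup $C\subset G$. We write $\epsilon$ for the element of order $2$
in $T$. It generates $H_3(\{\pm1\})$.

\begin{lemma}\label{fixed}
An element of $T$ is fixed by $\Gal_k$ if and only if it is killed by
$w(k)$. If it is killed by $2w(k)$ but not by $w(k)$, then its
stabilizer in $\Gal_k$ is that of $\sqrt{\alpha(k)}$.
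\end{lemma}

\begin{proof}
An automorphism that raises the $m$-th roots of unity to the power $a$
acts on the $m$-torsion of $T$ by $a^2$. For odd $\ell$, we have
$a^2\equiv1$ modulo $\ell^\nu$ if and only if $a\equiv\pm1$ modulo
$\ell^\nu$. For $\nu\geq1$, we have $a^2\equiv1$ modulo $2^{\nu+1}$ if
and only if $a\equiv\pm1$ modulo $2^\nu$. Both assertions follow, since
$\sqrt{\alpha(k)}=2\cos(2\pi/2^{\nu_2+1})$.
\end{proof}

We identify characters $\pi_1Y\to\{\pm1\}$ with classes in
$H^1(Y;\Z/2)$. The use of the next lemma for closed manifolds follows
\cite{Z2}.

\begin{lemma}\label{twist}
For such a character $\chi$ we have
$(\chi\rho)_*z=\rho_*z+\langle\chi^3,z\rangle\epsilon$. The number
$\langle\chi^3,z\rangle\in\Z/2$ is additive in $\chi$.
\end{lemma}

\begin{proof}
The groups $H_1(SL_2(\Qb))$ and $H_2(SL_2(\Qb))=K_2(\Qb)$ vanish. By the
K\"unneth formula,
$$H_3(SL_2(\Qb)\times\{\pm1\})=H_3(SL_2(\Qb))\oplus H_3(\{\pm1\}).$$
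Applying the multiplication map to $(\rho,\chi)_*z$ gives the formula.
Additivity holds because $x^2y+xy^2=Sq^1(xy)$ vanishes on integral
homology classes.
\end{proof}

\section{Proof and consequences of Theorem C}

Let $\sigma\in\Gal_k$. We claim that $\sigma\rho$ is conjugate to
$\chi_\sigma\rho$ for a character $\chi_\sigma$ of $\pi_1Y$, and hence
that
\begin{equation}\label{chi}
\sigma(\tr\rho(\gamma))=\chi_\sigma(\gamma)\tr\rho(\gamma).
\end{equation}

If $M$ is cusped, $\rho$ is projectively defined over $k$, so
$\sigma\rho=\chi_\sigma\rho$. Note that $\chi_\sigma$ is trivial on each
$\widetilde B_\omega$.

If $M$ is closed, let $\A\subset M_2(\Qb)$ be its invariant quaternion
algebra over $k$ \cite{MRbook}. Then
$\rho(\gamma)=(\rho(\gamma)^2+1)/\tr\rho(\gamma)$. The numerator lies in
$\A$, and the square of the denominator lies in $k^*$. By the
Skolem-Noether theorem $\sigma$ agrees on $\A$ with an inner automorphism
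of $M_2(\Qb)$. This proves the claim.

Inner automorphisms act trivially on homology, so Lemma \ref{twist} gives
\begin{equation}\label{galois}
\sigma\xi=\xi+\langle\chi_\sigma^3,z\rangle\epsilon .
\end{equation}
Theorem C follows.\qed\smallskip

The upper bound holds under a hypothesis weaker than that of Theorem A.
Write $\overline k=\delta k$.

\begin{theorem}\label{general}
If $\beta(M)+\delta\beta(M)=0$ in $\B(\Qb)$, then $\tau\in T$, and
$2w(k\overline k)\,\tau=0$ and $w(k\overline k)\,CS(M)=0$.
\end{theorem}

\begin{proof}
The hypothesis says that $\tau\in T$. By Theorem C, $2\tau$ is fixed by
$\Gal_{k\overline k}$. Now apply Lemma \ref{fixed} and \eqref{reg}.
\end{proof}

\begin{proof}[Proof of Theorems A(a) and B(a)]
Let $k$ be CM-embedded, and put $F=k\cap\R$ and $w=w(k)$. The class
$\beta(M)$ comes from $\B(k)\otimes\Q$, on which $\delta$ acts by $-1$
\cite[Corollary 3.2]{NY}. So Theorem \ref{general} applies and gives
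Theorem A(a).

By \eqref{galois}, $\sigma\mapsto\sigma\xi-\xi$ is a quadratic character
of $\Gal_k$. It is the character of $k(\sqrt y)$ for some $y\in k^*$. The
characters belonging in the same way to $\delta\xi$ and $\tau$ are those
of $k(\sqrt{\overline y})$ and $k(\sqrt{y\overline y})$.

Suppose that $w\tau\ne0$. Then Lemma \ref{fixed} gives
$y\overline y=\alpha(k)t^2$ with $t\in k$. Since $t^2>0$ we have
$t\in F$, so $\alpha(k)$ is the norm of $y/t$. Hence $w\tau=0$ whenever
$\alpha(k)$ is not a norm, and \eqref{reg} then gives
$\frac12w\,CS(M)=0$.
\end{proof}

\begin{remark}
Ramakrishnan's conjecture, as stated in \cite{NY}, implies that the
hypothesis of Theorem \ref{general} holds whenever $CS(M)$ is rational.
Under that conjecture the theorem bounds the denominator of every rational
Chern-Simons invariant.
\end{remark}

\section{Antiprisms and L\"obell polyhedra}

In this section and the next we prove Theorem A(b). Put $n=w/2$, a
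multiple of $12$, and
$$\theta=\pi/n,\qquad \zeta=e^{2i\theta},\qquad s=\zeta+\zeta^{-1},\qquad
F=\Q(s).$$

Let $P$ be either the right-angled ideal $n$-antiprism or the compact
right-angled L\"obell polyhedron with two $n$-gonal faces. We call the
two $n$-gons the top and the bottom. The other, lateral, faces form two
rows of $n$ triangles or $n$ pentagons. The rows meet along a zigzag of
$2n$ edges. Both polyhedra exist and are unique by Andreev's theorem (see
\cite{BD}).

Let $L$ be the line through the centers of the top and bottom. Then $P$
has a symmetry group $D$ of order $4n$. It is generated by reflections in
two planes $R_1,R_2$, which meet along $L$ at angle $\theta$, and by a
half-turn $a$ which exchanges $R_1$ with $R_2$ and the top with the
bottom. Let $W$ be the reflection group of $P$, put
$\widehat\Gamma=W\rtimes D$, and let $\Gamma$ be its orientation
preserving subgroup. We call the translates of $P$ {\em tiles}.

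The group $\widehat\Gamma$ has an isometric action on $L$ in which the
lateral reflections act trivially, while $D$ and the top and bottom
reflections act by restriction. This gives a surjection
\begin{equation}\label{dihedral}
\widehat\Gamma\to D_\infty
\end{equation}
onto the infinite dihedral group. Let $x:\widehat\Gamma\to\Z/2$ be the
homomorphism that is trivial on $W$ and records whether an element of $D$
exchanges the top and bottom.

The kernel of $x$ is the reflection group of the sector $Q$ of $P$
between $R_1$ and $R_2$. Its faces lie in $R_1$, $R_2$, the top, the
bottom, an upper lateral face $H_1\perp R_1$, and $H_2=aH_1$. Let
$v_1,v_2,h_1,h_2\in\R^{3,1}$ be the outward unit normals to
$R_1,R_2,H_1,H_2$. The non-zero products of distinct normals are
$$\langle v_1,v_2\rangle=-\cos\theta,\qquad
\langle v_2,h_1\rangle=\langle v_1,h_2\rangle=-b,$$
where $b=1$ for the antiprism and $b=1/\sqrt2$ for the L\"obell
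polyhedron.

\begin{lemma}\label{field}
The invariant trace field $k$ of $\Gamma$ is $F(\sqrt{-2-s})$ for the
antiprism and $F(\sqrt{-1-s})$ for the L\"obell polyhedron. It is
CM-embedded, has $w(k)=2n$, and contains neither $i$ nor $\cos\theta$.
For $\gamma\in\Gamma$ we have
$|\tr\gamma|^2\in(\cos\theta)^{x(\gamma)}F$.
\end{lemma}

\begin{proof}
Let $V$ be the $F$-span of $v_1$, $bh_2$, $(\cos\theta)v_2$ and
$(b\cos\theta)h_1$. The Lorentz form is $F$-valued on $V$, with
discriminant $d=(1-b^2)^2-\cos^2\theta$ modulo squares. Thus $4d$ is
$-2-s$ or $-1-s$. The normal to the top is orthogonal to $v_1,v_2,h_1$,
so it is a multiple of a vector of $V$. The same holds for the bottom.
Hence $\ker x$ preserves $V$. Also $aV=(\cos\theta)V$. Since
$|\tr\gamma|^2$ is the trace of $\gamma$ on $\R^{3,1}$, the last
assertion follows.

The cyclic products of the Gram matrix of $Q$ lie in $F$ and include
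$4\cos^2\theta=s+2$, so they generate $F$ (compare \cite{BD}). By a
theorem of Maclachlan and Reid \cite[\S10.4]{MRbook}, the invariant trace
field of a Coxeter polyhedron of finite volume is obtained from this field
by adjoining the square root of the discriminant. So $k=F(\sqrt d)$ and
$k\cap\R=F$.

As $12\mid n$, the number $\cos(2\pi/\ell^\nu)$ lies in $F$ exactly when
$\ell^\nu\mid n$. So $w(k)=2n$. As $n$ is even, $\cos\theta\notin F$, so
$s+2$ is not a square in $F$. Neither is $s+1$, which has the negative
conjugate $1-s$. Hence $i\notin k$.
\end{proof}

In the upper half space, take $L=(0,\infty)$ and let $R_1,R_2$ lie over
the lines $\R$ and $e^{i\theta}\R$. Let the top and bottom lie over
$|z|=1$ and $|z|=e^{-h}$. Then $a(z)=e^{-h+i\theta}/z$, and the
reflection in $R_1$ is $\delta$.

The face $H_1$ lies over a circle with real center $c$ and radius
$\varrho$. Its angles with the top and with $R_2$ give $c^2=1+\varrho^2$
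and $c\sin\theta=b\varrho$. It is orthogonal to
$H_2=e^{-h+i\theta}H_1$, which gives
$$\cosh h=c^2\cos\theta=\frac{b^2\cos\theta}{b^2-\sin^2\theta}.$$
So $u=e^{2h}$ satisfies $u+u^{-1}+2=f(s)$, where
\begin{equation}\label{f}
f(s)=\frac{16}{s+2}\ \text{ (antiprism)},\qquad
f(s)=\frac{4(s+2)}{s^2}\ \text{ (L\"obell)}.
\end{equation}

Let $\Gamma_L$ be the stabilizer of $L$ in $\Gamma$. The elements of
$\Gamma_L$ that fix both ends form a subgroup of index two,
$$A=\langle g\rangle\times\langle r\rangle,\qquad
g(z)=e^{h+i\theta}z,\qquad r(z)=\zeta z.$$
We identify elements of $A$ with their multipliers, so $u=g^2r^{-1}$.

Let $\A$ be the invariant quaternion algebra of $\Gamma$, so that
$\Gamma\subset\A^*/k^*$. Put $E=k(\zeta)$, a quadratic extension of $k$.
The diagonal matrices in $\A$ form a field isomorphic to $E$, and the two
diagonal entries are conjugate over $k$. Hence $A$ consists of elements of
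$E$ of norm one over $k$. In particular $u\notin F$.

\begin{lemma}\label{power}
If $\ell$ is an odd prime dividing $n$, then $u$ is not an $\ell$-th
power in $E$.
\end{lemma}

\begin{proof}
Suppose that it is. Since $[E:F(u)]=2$, we have $u=y^\ell$ with $y$ in
the real field $F(u)$. The conjugate of $y$ over $F$ is a real $\ell$-th
root of $u^{-1}$, so $t=y+y^{-1}$ lies in $F$. Thus
$$f(s)-2=C_\ell(t),$$
where $C_\ell$ is a monic integer polynomial of degree $\ell$ with
$C_\ell(t)\equiv t^\ell$ modulo $\ell$.

Write $\zeta=\zeta_0\zeta_1$, where $\zeta_1\neq1$ has $\ell$-power order
and $\zeta_0$ has order $n_0$ prime to $\ell$. Note that $4\mid n_0$. Let
$\mathfrak l$ be a prime of $\Q(\zeta)$ over $\ell$. It is ramified, with
uniformizer $\varpi=\zeta_1-1$. We have
$\Z[\zeta]/\mathfrak l^2=\F[\varpi]/(\varpi^2)$, where $\F$ is the finite
field generated by $\zeta_0$, and all $\ell$-th powers in this ring lie
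in $\F$. In this ring
$$s=s_0+(\zeta_0-\zeta_0^{-1})\varpi,\qquad s_0=\zeta_0+\zeta_0^{-1},$$
and the coefficient of $\varpi$ is not zero.

Suppose that $f$ is regular at $s_0\in\F$ with $f'(s_0)\ne0$. Then $t$ is
integral at $\mathfrak l$, so $C_\ell(t)$ reduces into $\F$, while
$f(s)-2$ does not. This is a contradiction. It settles the antiprism,
since $s_0\ne-2$.

For the L\"obell polyhedron, $f'(s)=-4(s+4)/s^3$. If $n_0>4$, then
$s_0\ne0$. There are then at least four primitive $n_0$-th roots of unity
in $\overline\F_\ell$, and at most two of them give $s_0=-4$. So a
suitable choice of $\mathfrak l$ gives the same contradiction. If $n_0=4$,
then $s$ has valuation $1$ and $f(s)-2$ has valuation $-2$. But a negative
valuation of $C_\ell(t)$ is divisible by $\ell$.
\end{proof}

\section{Chern-Simons invariants of congruence covers}

We keep the notation of the last section.

\begin{lemma}\label{prime}
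There are infinitely many primes $\p$ of $k$ of degree one, with residue
field $\F_p$, such that $\p$ is inert in $E$, $(p+1)/n$ is an odd
integer, and $u^{(p+1)/\ell}\not\equiv1$ modulo $\p\OO_E$ for every odd
prime $\ell\mid n$.
\end{lemma}

\begin{proof}
A group is not the union of two proper subgroups, so by Lemma \ref{field}
some $\sigma\in\Gal_k$ moves both $i$ and $\cos\theta$. Then
$\sigma\zeta=\zeta^{-1}$ and $\sigma u=u^{-1}$. Since
$e^{i\theta}=(1+\zeta)/(2\cos\theta)$, we also have
$\sigma e^{i\theta}=-e^{-i\theta}$.

For each odd prime $\ell\mid n$ let $y_\ell$ be an $\ell$-th root of $u$.
Adjoining all the $y_\ell$ to $E'=E(e^{i\theta})$ gives a Galois extension
of $k$. Since $[E':E]\le2$, Lemma \ref{power} shows that its group over
$E'$ is $\prod\Z/\ell$. We can therefore change $\sigma$, without changing
it on $E'$, so that each of the $\ell$-th roots of unity
$y_\ell\,\sigma(y_\ell)$ is different from $1$.

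By Chebotarev's theorem, $\sigma$ is a Frobenius element for infinitely
many primes $\p$ of degree one. Such a prime is inert in $E$ and has
$p\equiv n-1$ modulo $2n$. Modulo a prime over it,
$u^{(p+1)/\ell}=y_\ell^{p+1}\equiv y_\ell\,\sigma(y_\ell)\not\equiv1$.
\end{proof}

Choose such a $\p$ with $p$ large. Reduction of $\Gamma\subset\A^*/k^*$
gives a homomorphism
$$\varphi:\Gamma\to PGL_2(\F_p)$$
with torsion-free kernel. After conjugation over $\overline\F_p$ it is
just reduction of matrix entries. So $\varphi(A)$ is identified, by
reducing multipliers, with a group of $(p+1)$-th roots of unity, and it has
index two in $\varphi(\Gamma_L)$. Put $M=\HH^3/\ker\varphi$.

By Theorem \ref{general}, the class $\tau$ of $M$ lies in $T$ and is
killed by $2w=4n$. We show that its order is exactly $4n$.

\begin{proposition}\label{two}
$w\tau\ne0$.
\end{proposition}

\begin{proof}
Let $\sigma\in\Gal_k$ move $\cos\theta$, and put
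$\sigma'=\delta\sigma\delta\in\Gal_k$. By \eqref{galois} and Lemma
\ref{twist},
$$\sigma\tau=\tau+\langle(\chi_\sigma+\chi_{\sigma'})^3,z\rangle\epsilon.$$
By \eqref{chi}, $\sigma$ multiplies $|\tr\gamma|^2$ by
$\chi_\sigma(\gamma)\chi_{\sigma'}(\gamma)$. No $\gamma\in\pi_1M$ has
trace zero, so Lemma \ref{field} gives $\chi_\sigma+\chi_{\sigma'}=x$ on
$M$. In the cusped case this class vanishes on the attached spaces. By
Lemma \ref{fixed} it suffices to show that $\langle x^3,z\rangle\neq0$.

Take a $D$-invariant disk in $P$ that separates the top from the bottom
and is a $2n$-gon with vertices at the midpoints of the zigzag edges. Its
translates form a $\widehat\Gamma$-invariant surface, with four disks at
each vertex. The complement of this surface has two parts, made of upper
and of lower half tiles, and $\gamma$ exchanges them exactly when
$x(\gamma)=1$. So the surface descends to a closed surface $S\subset M$
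dual to $x$. Since $M$ is orientable, $x|_S=w_1(S)$. Hence
$\langle x^3,z\rangle=\langle w_1(S)^2,[S]\rangle$, which is the Euler
characteristic of $S$ modulo $2$.

If $M$ has $m$ tiles, then $S$ has $m$ faces, $mn$ edges and $mn/2$
vertices. Its Euler characteristic is $m(1-n/2)$, which has the parity of
$m$. Now $m=|\varphi(\Gamma)|/2n$ divides
$$p\cdot\frac{p-1}2\cdot\frac{p+1}n ,$$
and this number is odd by Lemma \ref{prime}.
\end{proof}

The proof of the next proposition is a homological form of the relation
between the Chern-Simons invariant and the rotation angles of closed
geodesics.

\begin{proposition}\label{odd}
The order of $\tau$ has the same odd part as $n$.
\end{proposition}

\begin{proof}
We use equivariant homology with coefficients in $\Lambda=\Z[\frac12]$.
Let $\mathcal H$ be an invariant union of small disjoint horoballs at the
cusps, empty in the compact case, and put
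$J=H_3^\Gamma(\HH^3,\mathcal H)$. The cusp groups of $\Gamma$ consist of
parabolics and half-turns, so we have $\Phi:J\to H_3(G;\Lambda)$. The
class $[M]$ gives an element of $J$, and $\delta$ acts on $J$ because it
normalizes $\Gamma$.

The translates of $L$ are disjoint. Let $\mathcal N$ be a thin tube about
$L$, and let $X$ be the complement of the interiors of its translates.
Point stabilizers in $X$ are $2$-groups, so
$H_3^\Gamma(X,\mathcal H)=H_3(X/\Gamma,\mathcal H/\Gamma)$. This group is
zero, since $X/\Gamma$ is a connected 3-manifold with non-empty boundary
disjoint from $\mathcal H/\Gamma$. Hence $J$ injects into
$$H_3^\Gamma(\HH^3,X)=H_3^{\Gamma_L}(\mathcal N,\partial\mathcal N).$$
The Thom isomorphism identifies $H_3^A(\mathcal N,\partial\mathcal N)$
with $H_1(A)=A\otimes\Lambda$. The quotient $\Gamma_L/A$ acts trivially
on this group, since it inverts $A$ and also reverses the normal
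orientation of $L$. We obtain an injection
$$\kappa:J\to A\otimes\Lambda$$
with the following properties.
\begin{enumerate}
\item[(i)] $\kappa[M]$ is the sum of the cores of the solid tori in $M$
covered by translates of $\mathcal N$, each conjugated into $A$ so as to
translate $L$ in the positive direction.
\item[(ii)] $\kappa\delta=-\delta\kappa$, since $\delta$ fixes $L$ and
reverses its normal orientation.
\item[(iii)] $\kappa$ maps $H_3(\langle r\rangle)$ isomorphically onto
$\langle r\rangle\otimes\Lambda$. Indeed, the $\langle r\rangle$-equivariant
homology of $\partial\mathcal N$ is that of a circle, so it vanishes in
degrees $2$ and $3$.
\end{enumerate}

Write $|\varphi(A)|=jn$. Then $A\cap\ker\varphi$ is generated by
$g^jr^{-e}$ for some integer $e$. There are $N=|\varphi(\Gamma)|/2jn$
solid tori in (i), and each has this core. We have $\delta g=gr^{-1}$ and
$\delta r=r^{-1}$ in $A$, so
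$$\kappa([M]+\delta[M])=r^{N(j-2e)}.$$

Let $\ell$ be an odd prime dividing $n$. By Lemma \ref{prime}, the order
of $\varphi(u)$ has the same $\ell$-part as $p+1$. Hence $jn$ also has
this $\ell$-part. Since $|\varphi(\Gamma)|$ divides $p(p-1)(p+1)$, it
follows that $\ell\nmid N$. It also follows that the order of
$\varphi(u)^j=\varphi(r)^{2e-j}$ has the same $\ell$-part as $n$. So
$\ell\nmid j-2e$.

By (iii) and the injectivity of $\kappa$, the class $[M]+\delta[M]$ is
the image of a generator of $H_3(\langle r\rangle;\Lambda)$. This group
injects into $H_3(G;\Lambda)$ by Section 2. So does $T\otimes\Lambda$,
and the image of $\tau$ is $\Phi([M]+\delta[M])$. The proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem A(b)]
By Propositions \ref{two} and \ref{odd}, $\tau$ has order $2w$. The
regulator is injective on $T$, so \eqref{reg} gives $CS(M)=t\pi^2/w$ with
$t$ prime to $w$. By \eqref{dihedral}, $\pi_1M$ maps onto $\Z$ or
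$D_\infty$, so $M$ has covers of every finite degree. Passing to a cover
multiplies $CS$ by the degree and does not change the invariant trace
field. The L\"obell polyhedron gives closed manifolds, the antiprism gives
cusped ones, and their fields are given by Lemma \ref{field}.
\end{proof}

\begin{remark}
For closed manifolds the Chern-Simons invariant is defined modulo
$2\pi^2$. Since $t$ is odd, the finer invariant of $M$ has order $2w$. So
the covers of $M$ realize every multiple of $\pi^2/w$ modulo $2\pi^2$ as
well.
\end{remark}

\section{Imaginary quadratic fields}

Let $k$ be imaginary quadratic, so that $w(k)=24$ and $\alpha(k)=2$. If a
prime $p\equiv\pm3$ modulo $8$ ramifies in $k$, then $2$ is not a local
norm at $p$. So the second assertion of Theorem B(b) follows from Theorem
B(a). It remains to realize the multiples of $\pi^2/12$.

We use two Fuchsian groups $S_q\subset PGL_2(\Q)$, for $q=3,4$. The group
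$S_3$ is the commutator subgroup of $\Delta_3=PSL_2(\Z)$. The group $S_4$
is generated by
$$X_1=\frac1{\sqrt2}\begin{pmatrix}3&1\\1&1\end{pmatrix},\qquad
X_2=\frac1{\sqrt2}\begin{pmatrix}3&-1\\-1&1\end{pmatrix}.$$
Here $X_1$, $X_2$ and $X_1X_2$ have traces $2\sqrt2$, $2\sqrt2$ and $4$,
and the axes of $X_1$ and $X_2$ cross orthogonally at $i$. Let $\Delta_4$
be generated by $S_4$ and the rotation $z\mapsto(1+z)/(1-z)$.

The surfaces $\Sigma_q=\HH^2/S_q$ are the hexagonal and the square
once-punctured tori. The group $\Delta_q\subset PGL_2(\Q)$ has signature
$(2,q,\infty)$. The quotient $\Delta_q/S_q$ is cyclic, of order $m_3=6$
or $m_4=4$.

\begin{lemma}\label{mutate}
Suppose that $M$ contains $\Sigma_q$ as an embedded two-sided totally
geodesic surface. Let $M'$ be obtained by cutting along it and regluing by
a generator of $\Delta_q/S_q$. Then $CS(M')-CS(M)$ has order $m_q$.
\end{lemma}

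\begin{proof}
Attach a $K(\Delta_q,1)$ to $M$ along $\Sigma_q$, with a boundary circle
for its cusp. Both $M$ and $M'$ map to the resulting pair, compatibly with
their holonomies. Their classes differ by the class of the mapping torus
of the regluing isometry. This class lies in
$H_3(\Delta_q,\Z)=H_3(C_2)\oplus H_3(C_q)$, where $\Z$ denotes the cusp
subgroup and $C_2,C_q$ are the groups of the cone points.

The mapping torus is the quotient of $\HH^2\times\R$ by
$$\{(\gamma,t)\in\Delta_q\times\Z:\ t\equiv\gamma\text{ in }
\Delta_q/S_q=\Z/m_q\}.$$
As in the proof of Proposition \ref{odd}, the Thom class of a cone point
with group $C$ identifies the summand $H_3(C)$ with $H_1(C)=C$. It takes
the class of the mapping torus to the class of the fiber over that point.
The group of this fiber is infinite cyclic and maps onto $C$. So both
components are generators. By Section 2 their regulators have orders $2$
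and $q$, and the sum of these has order $m_q$. The volumes of $M$ and $M'$
agree, so Proposition \ref{cs} finishes the proof.
\end{proof}

\begin{lemma}\label{lattice}
Each $S_q$ lies in a torsion-free lattice $\Gamma_q\subset PGL_2(k)$
commensurable with $PSL_2(\OO_k)$.
\end{lemma}

\begin{proof}
Let $\Gamma_3$ be the product of $S_3$ with the principal congruence
subgroup of level $6$ in $PSL_2(\OO_k)$. Its image modulo $2$ has order
$3$, and its image modulo $3$ has order $4$. So an element of order $2$
would be trivial modulo $2$, and would have trace $2$ modulo $4$. An
element of order $3$ would be trivial modulo $3$, and would have trace
$\pm2$ modulo $9$. Both are impossible, and $PSL_2(\OO_k)$ has no other
torsion.

For $q=4$, let $\OO$ be the ring spanned by $1,X_1,X_2,X_1X_2$ over the
integers of $k(\sqrt2)$. All its traces are divisible by $2$. The group
$SL_2(k)\cap(1+8\OO)$ is commensurable with $SL_2(\OO_k)$ and is
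normalized by $S_4$. Let $\Gamma_4$ be its product with $S_4$. Modulo
$2\sqrt2\,\OO$ we have $X_1^2\equiv X_2^2\equiv(X_1X_2)^2\equiv-1$. So
every element of $\Gamma_4$ is congruent to $\pm1$, $\pm X_1$, $\pm X_2$
or $\pm X_1X_2$. Its trace is therefore $\pm2$, $\pm2\sqrt2$ or $\pm4$
modulo $4\sqrt2$, so it is non-zero and divisible by $2$. No non-trivial
element of finite order in $G$ has such a trace.
\end{proof}

\begin{proof}[Proof of Theorem B(b)]
Choose a small closed round disk $\mathcal D$ in the upper half plane that
is moved off itself by every non-trivial element of $S_3$ and of $S_4$.
In its interior choose a circle with center in $k$ and rational radius,
and let $\Pi$ be the plane that this circle bounds. The circle is a
$PGL_2(k)$-translate of $\R\cup\{\infty\}$, so its stabilizer in
$\Gamma_3\cap\Gamma_4$ has finite coarea on $\Pi$. By residual finiteness
this stabilizer has a subgroup $S'$ of finite index which preserves the
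sides of $\Pi$, and whose non-trivial elements move the closure of the
exterior of $\mathcal D$ off itself.

By Klein's combination theorem, $\langle S_q,S'\rangle$ is a geometrically
finite free product. Its quotient manifold contains $\Sigma_q$ and
$\Sigma'=\Pi/S'$ as disjoint embedded surfaces, joined by an arc.
Geometrically finite subgroups of Bianchi groups are separable
\cite{ALR}. So any compact part of this configuration embeds in a finite
cover $M_q$ of $\HH^3/\Gamma_q$. If the compact part is large enough, the
remaining ends are vertical annuli over disjoint horocycles in the cusps
of $M_q$. The whole configuration then embeds.

Replace $M_4$ by its mirror image under the reflection in $\Pi$. This
reflection normalizes $PGL_2(k)$ and centralizes $S'$. Now $\Sigma_3$ and
$\Sigma_4$ are joined to opposite sides of $\Sigma'$. Cut both manifolds
along $\Sigma'$ and glue them crosswise. One component $M$ of the result
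is a cusped manifold, with holonomy in $PGL_2(k)$, that contains disjoint
copies of $\Sigma_3$ and $\Sigma_4$.

Repeated regluing along these two surfaces keeps the holonomy in
$PGL_2(k)$. An invariant trace field is never real, so it remains equal to
$k$. By Lemma \ref{mutate} we realize the whole coset
$CS(M)+(\pi^2/12)\Z$. By Theorem A(a) this coset contains $\pi^2/12$ or
$\pi^2/24$. A cusped manifold has cyclic covers of every degree, so every
multiple of $\pi^2/12$ occurs.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALR}
I.~Agol, D.~D.~Long, A.~W.~Reid: {\it The Bianchi groups are separable on
geometrically finite subgroups}, Ann. of Math. 153 (2001), 599--621.

\bibitem{BD}
N.~Bogachev, S.~Douba: {\it Geometric and arithmetic properties of
L\"obell polyhedra}, arXiv:2304.12590.

\bibitem{DS}
J.~Dupont, C.-H.~Sah: {\it Scissors congruences II}, J. Pure Appl. Algebra
25 (1982), 159--195.

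\bibitem{GZ}
S.~Goette, C.~K.~Zickert: {\it The extended Bloch group and the
Cheeger-Chern-Simons class}, Geom. Topol. 11 (2007), 1623--1635.

\bibitem{MRbook}
C.~Maclachlan, A.~W.~Reid: {\it The arithmetic of hyperbolic
3-manifolds}, Graduate Texts in Math. 219, Springer, 2003.

\bibitem{MR1}
R.~Meyerhoff, D.~Ruberman: {\it Mutation and the $\eta$-invariant},
J. Differential Geom. 31 (1990), 101--130.

\bibitem{MR2}
R.~Meyerhoff, D.~Ruberman: {\it Cutting and pasting and the
$\eta$-invariant}, Duke Math. J. 61 (1990), 747--761.

\bibitem{N1}
W.~D.~Neumann: {\it Extended Bloch group and the Cheeger-Chern-Simons
class}, Geom. Topol. 8 (2004), 413--474.

\bibitem{N2}
W.~D.~Neumann: {\it Realizing arithmetic invariants of hyperbolic
3-manifolds}, arXiv:1108.0062.

\bibitem{NY}
W.~D.~Neumann, J.~Yang: {\it Rationality problems for $K$-theory and
Chern-Simons invariants of hyperbolic 3-manifolds}, Enseign. Math. 41
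(1995), 281--296; arXiv:math/9712225.

\bibitem{NY2}
W.~D.~Neumann, J.~Yang: {\it Bloch invariants of hyperbolic 3-manifolds},
Duke Math. J. 96 (1999), 29--59.

\bibitem{Rez}
A.~Reznikov: {\it Rationality of secondary classes}, J. Differential
Geom. 43 (1996), 674--692.

\bibitem{S}
A.~A.~Suslin: {\it $K_3$ of a field and the Bloch group}, Proc. Steklov
Inst. Math. 183 (1991), 217--239.

\bibitem{Z1}
C.~K.~Zickert: {\it The volume and Chern-Simons invariant of a
representation}, Duke Math. J. 150 (2009), 489--532.

\bibitem{Z2}
C.~K.~Zickert: {\it The extended Bloch group and algebraic $K$-theory},
J. Reine Angew. Math. 704 (2015), 21--54.

\end{thebibliography}

\end{document}
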